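# A mass–mixing sum rule for the inverse see-saw mechanism with S₃ flavor symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $B-L$ inverse see-saw model with $\mathbf S_3\otimes\mathbf Z_2$ symmetry gives nearly Cobimaximal lepton mixing, with $\theta_{23}$ and $\delta$ so far treated as free parameters. We solve its lepton sector in closed form and obtain a necessary and sufficient condition for any set of masses and mixings to occur. Because one ratio of Higgs vacuum expectation values enters every Dirac mass matrix, the condition is a sum rule among $\theta_{23}$, $\delta$, the lightest mass and the CP parities. Exact Cobimaximal mixing and three equal CP parities are both forbidden. At the current central values for normal ordering, $\sum|m_i|<0.107$ eV forces $|m_1|<7$ meV. For inverted ordering with $\sum|m_i|<0.12$ eV, sizeable CP violation forces $|m_{ee}|\simeq19$–$20$ meV. The neutrino-loop ratio $BR(\tau\to e\gamma)/BR(\mu\to e\gamma)$ is fixed by the light sector alone. Finally, we construct a point that reproduces the quark and lepton masses and mixings with a single vacuum.

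## I. Introduction

Oscillation experiments now fix both mass splittings and two mixing angles at the percent level [1]. The absolute mass scale, the octant of $\theta_{23}$ and the CP phases remain open, and a flavor model becomes testable when it relates them. The inverse see-saw mechanism (ISSM) [2], which can be embedded in a gauged $B-L$ symmetry [3], offers further tests through charged lepton flavor violation (CLFV).

Models with three Higgs doublets and $\mathbf S_3$ symmetry have a long history [4], and their complex vacua have been classified [5]. Gómez-Izquierdo and Pozas Ramírez [6] observed that the vacuum $(v_1,iv_2,v_3)$ produces a Cobimaximal neutrino mass matrix [7], corrected by a rotation of the charged leptons. Gómez-Izquierdo, Espinoza, Gutiérrez Luna and Mondragón [8] carried this construction over to the ISSM and added the quarks.

In both papers $\theta_{23}$ and $\delta$ depend on two free parameters and are unrelated to the neutrino masses, as for a generalized $\mu$–$\tau$ reflection [9]. Mass sum rules are known in other flavor models [10], and more recent work treats other symmetries or gauge groups [11]. To our knowledge, the observables that the model of Ref. [8] can actually produce have not been determined.

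Our aim is to determine them. The entries of the mass matrices are not independent, because they all involve the same ratio $v_1/v_2$. Keeping this constraint leads to the criterion in Eqs. (19) and (20), which is our main result. It also corrects several conclusions of Ref. [8].

Section II describes the model and solves it. Section III derives the consequences for the mass scale, CLFV and neutrinoless double beta decay, and Section IV concludes. The appendices complete the proofs. All numbers are evaluations of closed formulas; no scan or statistical fit is involved.

## II. $B-L$ model with $\mathbf S_3\otimes\mathbf Z_2$ symmetry

### A. Inverse see-saw mechanism in the $B-L$ gauge model

In the basis $(\nu_L^c,N_R,S)$, the neutral mass matrix and its light block are

$$
\mathcal M_\nu=\begin{pmatrix}0&\mathbf M_D&0\\ \mathbf M_D^T&0&\mathbf M_R\\0&\mathbf M_R^T&\mathbf M_2\end{pmatrix},\qquad
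\mathbf M_\nu=\mathbf M_D(\mathbf M_R^T)^{-1}\mathbf M_2\mathbf M_R^{-1}\mathbf M_D^T. \tag{1}
$$

As in Ref. [8], we work at tree level and at leading order in $\Theta=\mathbf M_D(\mathbf M_R^T)^{-1}$. We assume that $\mathbf M_\nu$ is invertible, although the lightest mass may be arbitrarily small.

### B. Flavored $B-L$ model

The first lepton family is an $\mathbf S_3$ singlet and the other two form a doublet. With the vacuum $(v_1,iv_2,v_3)$, $v_1v_2\ne0$, the mass matrices are [8]

$$
\mathbf M_e=\begin{pmatrix}a_e&0&0\\0&c_e+ib_e&d_e\\0&d_e&c_e-ib_e\end{pmatrix},\quad
\mathbf M_D=\begin{pmatrix}a_D&0&0\\0&c_D-ib_D&d_D\\0&d_D&c_D+ib_D\end{pmatrix},\quad
\mathbf M_R=\begin{pmatrix}a_R&b_R&b_R\\b_R'&c_R&0\\b_R'&0&c_R\end{pmatrix}, \tag{2}
$$

and $\mathbf M_2=\mathrm{Diag}(M_1,M_2,M_2)$. The charged lepton parameters are complex, with $|a_e|=m_e$. The neutrino parameters are real and of either sign. In each Dirac matrix, $b$ and $d$ come from one Yukawa coupling, so

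$$
\frac{d_e}{b_e}=\frac{d_D}{b_D}=\frac{v_1}{v_2}\equiv t. \tag{3}
$$

We take the vacuum alignments as given and do not revisit the scalar potential.

#### 1. Quark sector

Define $v^2=v_1^2+v_2^2$, $n=(v_1,iv_2)^T/v$ and $\ell=(v_2,-iv_1)^T/v$. The down-quark matrix of Ref. [8] is

$$
\mathbf M_d=\begin{pmatrix}c+y\,(v_1\sigma_x+iv_2\sigma_z)/v&p\,n\\ q\,n^T&h\end{pmatrix}, \tag{4}
$$

with five free complex parameters. The matrix $\mathbf M_u$ has the same form with $v_2\to-v_2$.

Both matrices must therefore give $|t|=2|M_{12}|/|M_{11}-M_{22}|$. At the best-fit point of Ref. [8], with central quark masses, this ratio is about $0.005$ for up quarks and $0.09$ for down quarks. We replace that benchmark by an exact solution.

Let $\cos\psi=\ell^\dagger\ell^*=(1-t^2)/(1+t^2)$ and choose $c=iyv\cos\psi/(2v_2)$. In the left basis $(\ell,n,e_3)$ and the right basis $(\ell^*,n^*,e_3)$, direct multiplication gives

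$$
\mathbf M_d=\alpha\oplus\begin{pmatrix}c&p\\q&h\end{pmatrix},\qquad c=\frac{\alpha\cos\psi}{2+\cos\psi}, \tag{5}
$$

with $\alpha,p,q,h$ free. The same holds for $\mathbf M_u$ with conjugate vectors.

Now take the physical matrices $H_q=\mathbf M_q\mathbf M_q^\dagger$ and set $\cos\psi=|V_{us}|$. A common rotation of the quark doublets brings the $s_L$ and $u_L$ eigenvectors to $\ell$ and $\ell^*$, since the overlaps agree. Then $H_d=m_s^2\oplus K_d$, and we choose $\alpha=m_s$.

A square root of $K_d$ can be rotated from the right until its first entry equals $c$, provided $|c|^2\le(K_d)_{11}$. This condition holds: $|c|=0.10\,m_s$, whereas $(K_d)_{11}^{1/2}\ge|V_{ub}|m_b\simeq0.17\,m_s$ for the inputs of Ref. [8]. In the up sector it is immediate, because $|c|<m_u$.

Hence all quark masses and the full CKM matrix are reproduced exactly for

$$
|t|=\sqrt{\frac{1-|V_{us}|}{1+|V_{us}|}}=0.7954 . \tag{6}
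$$

This is an existence statement, and it does not exclude other values of $t$. Below, $t$ is left free.

#### 2. Lepton sector

**A real basis.** A $\mu$–$\tau$ reflection symmetric matrix is real in a suitable basis [7]. With

$$
W=1\oplus\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$

we have

$$
\begin{aligned}
W^\dagger\mathbf M_eW&=a_e\oplus[c_e+b_e(t\sigma_z+J)],&
D\equiv W^\dagger\mathbf M_DW&=a_D\oplus[c_D+b_D(t\sigma_z-J)],\\
R\equiv W^T\mathbf M_RW^*&=\begin{pmatrix}a_R&\sqrt2b_R\\ \sqrt2b_R'&c_R\end{pmatrix}\oplus c_R,&
\mu\equiv W^\dagger\mathbf M_2W^*&=\mathrm{Diag}(M_1,M_2,-M_2).
\end{aligned} \tag{7}
$$

The light mass matrix becomes the real matrix $m=DY^{-1}D^T$, with $Y=R\mu^{-1}R^T$. Its eigenvalues $m_i$ carry signs, which are the CP parities, so there are no continuous Majorana phases. Appendix A shows that an invertible real symmetric $Y$ has this form if and only if

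$$
Y_{13}=Y_{23}=0,\qquad (Y_{22}+Y_{33})\det Y\le0. \tag{8}
$$

Conjugation by $\mathrm{Diag}(1,1,-1)$ only reverses the signs of $b_e$, $b_D$ and $t$. We may therefore assume that a proper rotation of the second and third lepton doublets brings $m$ to the form $O\,\mathrm{Diag}(m_i)\,O^T$, where $O=R_{13}(\theta_{13})R_{12}(\theta_{12})$. We work in this frame and identify its 2–3 plane with $\mathbb C$, so that $J$ is multiplication by $i$. The rotation itself is a phase $f$.

Let $e=(1,0,0)^T$. The projections of $me$ and $m^{-1}e$ on the 2–3 plane are

$$
\begin{aligned}
u&=c_{13}\left[s_{12}c_{12}(m_2-m_1)+is_{13}(m_3-c_{12}^2m_1-s_{12}^2m_2)\right],\\
w&=u\big|_{m_i\to1/m_i}.
\end{aligned} \tag{9}
$$

We also define

$$
A=\sum_i|U_{ei}|^2m_i,\qquad A'=\sum_i\frac{|U_{ei}|^2}{m_i},\qquad P=m_1m_2m_3,\qquad N=1-AA'. \tag{10}
$$

Since $u=me-Ae$, $w=m^{-1}e-A'e$ and $Jw=e\times m^{-1}e$, it follows that

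$$
u\cdot w=N,\qquad u\cdot m^{-1}u=-AN,\qquad (Jw)\cdot m^{-1}(Jw)=-N/P. \tag{11}
$$

The last identity uses $(p\times q)\cdot\mathrm{adj}(m)(p\times q)=(p\cdot mp)(q\cdot mq)-(p\cdot mq)^2$. The vectors $u$ and $w$ are never parallel, because

$$
V\equiv\mathrm{Im}(uw^*)=-c_{13}^2s_{13}s_{12}c_{12}\,\frac{(m_2-m_1)(m_3-m_1)(m_3-m_2)}{P}\ne0. \tag{12}
$$

**Neutrinos.** The columns of $D$ are $a_De$ and

$$
d_+=f\,(c_D+tb_D-ib_D),\qquad d_-=if\,(c_D-tb_D-ib_D). \tag{13}
$$

We impose Eq. (8) on $Y=D^Tm^{-1}D$. The condition $Y_{13}=0$ means $d_-\perp w$. In that case $m^{-1}d_-$ is a nonzero vector of the 2–3 plane, and it is orthogonal to $u=me-Ae$. Thus $Y_{23}=0$ means $d_+\parallel u$.

Write $d_+=\lambda_0u$ and $d_-=i\lambda_0rw$, with $\lambda_0$ and $r$ real and nonzero. Equation (13) gives

$$
2tb_Df=\lambda_0(u-rw),\qquad 2tb_D^2=\lambda_0^2rV.
$$

Therefore

$$
t=\frac{|u-rw|^2}{2rV},\qquad \xi\equiv tf^2=\frac{(u-rw)^2}{2rV}. \tag{14}
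$$

Moreover, $\det D=a_D\lambda_0^2rN$, so $N\neq0$. Equation (11) gives

$$
Y_{22}+Y_{33}=-\lambda_0^2N\,(r^2+AP)/P. \tag{15}
$$

As $\det Y$ has the sign of $P$, the inequality in Eq. (8) is $N(r^2+AP)\ge0$.

Conversely, suppose $N\ne0$ and let $r\neq0$ satisfy this inequality. Take $t$ from Eq. (14), and set

$$
f=\frac{u-rw}{|u-rw|},\qquad b_D=\frac{\lambda_0rV}{|u-rw|},\qquad c_D=\lambda_0\mathrm{Re}(uf^*)-tb_D .
$$

Then $d_+=\lambda_0u$ and $d_-=i\lambda_0rw$, so Eq. (8) holds.

**Charged leptons.** Introduce the observables

$$
\zeta=\cos2\theta_{23}+i\sin2\theta_{23}\cos\delta,\qquad Z=\sin2\theta_{23}\sin\delta,\qquad |\zeta|^2+Z^2=1. \tag{16}
$$

Cobimaximal mixing is the point $\zeta=0$. In the standard parametrization, the $\tau_L$ eigenvector in our frame is $(-s_{23},c_{23}e^{-i\delta})$. The 2–3 block of $\mathbf M_e\mathbf M_e^\dagger$ is therefore

$$
\frac{m_\tau^2+m_\mu^2}{2}\left[1-\frac{\mathrm{Re}\,\zeta\,\sigma_z+\mathrm{Im}\,\zeta\,\sigma_x-Z\sigma_y}{x_0}\right],\qquad x_0=\frac{m_\tau^2+m_\mu^2}{m_\tau^2-m_\mu^2}.
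$$

On the other hand, Eq. (7) gives for the same block

$$
|b_e|^2\left[L+2\,\mathrm{Re}\gamma\,T+2JT-2\,\mathrm{Im}\gamma\,\sigma_y\right],
$$

where $\gamma=c_e/b_e$, $L=1+t^2+|\gamma|^2$ and $T=\mathrm{Re}\,\xi\,\sigma_z+\mathrm{Im}\,\xi\,\sigma_x$. The traces fix $|b_e|$, and the traceless parts require

$$
\zeta=-\frac{2x_0}{L}\,\xi\,(\mathrm{Re}\gamma+i),\qquad Z=-\frac{2x_0}{L}\,\mathrm{Im}\gamma. \tag{17}
$$

In particular, $\zeta\neq0$. Writing $\xi=i\zeta(x+iy)$, Eq. (17) is equivalent to

$$
\mathrm{Re}\gamma=\frac yx,\qquad \mathrm{Im}\gamma=-Z\,\frac{x^2+y^2}{x},\qquad L=2x_0\frac{x^2+y^2}{x}. \tag{18}
$$

Insert these expressions and $t^2=(1-Z^2)(x^2+y^2)$ into the definition of $L$. The result is $2x_0x=1+x^2+Z^2y^2$. Conversely, whenever this equation holds, Eq. (18) defines a $\gamma$ that solves Eq. (17).

Combining the two sectors proves the following statement.

> **Main result.** The model reproduces the signed masses $m_i$ and the parameters $\theta_{12},\theta_{13},\theta_{23},\delta$ if and only if $N\ne0$ and there are real numbers $r\ne0$, $x$, $y$ such that
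>
> $$\frac{(u-rw)^2}{2rV}=i\zeta\,(x+iy),\qquad (x-x_0)^2+Z^2y^2=\epsilon^2, \tag{19}$$
>
> $$N\,(r^2+AP)\ge0. \tag{20}$$
>
> Here $\epsilon=2m_\mu m_\tau/(m_\tau^2-m_\mu^2)$, and $|v_1/v_2|$ equals the modulus of either side of the first equation in (19).

The charged lepton masses used in Ref. [8] give $\epsilon=0.11816$ and $x_0=1.00696$. Up to this small ellipse, Eq. (19) is one real relation among observables. To display it, let $\beta_u$ and $\beta_w$ be the directions of $u$ and $w$ modulo $\pi$:

$$
k\tan\beta_u=G-s_{12}^2,\qquad k\tan\beta_w=\varrho G-s_{12}^2,\qquad
G=\frac{m_3-m_1}{m_2-m_1},\quad \varrho=\frac{m_2}{m_3},\quad k=\frac{s_{12}c_{12}}{s_{13}}. \tag{21}
$$

Equation (13) gives $2t=\cot(\beta_w-\arg f)-\cot(\beta_u-\arg f)$. With $\chi=\frac12\arg\xi$, the cases $t>0$ and $t<0$ read, respectively,

$$
2|\xi|=F_1\equiv\cot(\beta_w-\chi)-\cot(\beta_u-\chi),\qquad
2|\xi|=F_2\equiv\tan(\beta_w-\chi)-\tan(\beta_u-\chi). \tag{22}
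$$

For $m_\mu/m_\tau\to0$ and $Z\ne0$, one has $\xi=i\zeta$. If in addition $\theta_{23}=45^\circ$, the two branches are

$$
\cos\delta=C_0\quad\text{or}\quad\cos\delta=-C_0\cot\beta_u\cot\beta_w,\qquad
C_0=\frac{\sin\theta_{13}}{\sin2\theta_{12}}\,\frac{(m_3-m_1)(m_3-m_2)}{m_3(m_2-m_1)}. \tag{23}
$$

The three CP parities cannot be equal. If they were, the Cauchy–Schwarz inequality would give $N<0$ while $AP>0$, which violates Eq. (20). The matrix $\mathbf U_\nu$ and the $m_{ee}$ formula of Refs. [6,8] correspond to exactly this case. Up to an overall sign, only the patterns $(+,-,+)$, $(+,+,-)$ and $(-,+,+)$ remain.

The derivation also covers the type I model of Ref. [6]. There $Y=-W^T\mathbf M_RW$ obeys $Y_{22}+Y_{33}=0$, so Eq. (20) is replaced by $r^2=-AP$. Both $\theta_{23}$ and $\delta$ then follow from the spectrum, up to the ellipse and discrete choices.

## III. Phenomenology aspects

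We use the central values of NuFIT 7.0 in its ATM-IC23 variant [1]:

| Ordering | $s_{12}^2$ | $s_{13}^2$ | $s_{23}^2$ | $\delta$ | $\Delta m^2_{21}$ [meV²] | $\Delta m^2_{3\ell}$ [meV²] |
|---|---|---|---|---|---|---|
| Normal | 0.3039 | 0.02240 | 0.480 | 207° | 74.51 | 2514 |
| Inverted | 0.3034 | 0.02245 | 0.553 | 287° | 74.38 | −2526 |

### A. Dirac phase and absolute mass scale

Let $\lambda=(m_\tau-m_\mu)/(m_\tau+m_\mu)=0.8888$. On the ellipse in Eq. (19), $\lambda\le x\le1/\lambda$ and $|Zy|\le\epsilon x$. Furthermore,

$$
Z^2t^2=|\zeta|^2\left(2x_0x-1-|\zeta|^2x^2\right)\le\epsilon^2+Z^2. \tag{24}
$$

If $|\zeta|^2\le\lambda x_0$, the middle expression increases with $x$, and hence $\lambda|\zeta|\le|t|\le|\zeta|/\lambda$. Otherwise $|\zeta|>\lambda$.

Let $\omega\le90^\circ$ be the angle between the lines spanned by $u$ and $w$. Since $|u-rw|^2\ge2|r||u||w|(1-\cos\omega)$, Eq. (14) gives $|t|\ge\tan(\omega/2)$. In all cases, therefore,

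$$
|\zeta|=\sqrt{1-\sin^22\theta_{23}\sin^2\delta}\ \ge\ \frac{m_\tau-m_\mu}{m_\tau+m_\mu}\,\tan\frac\omega2 . \tag{25}
$$

The neutrino spectrum thus imposes a minimum departure from Cobimaximal mixing. The next table evaluates it for normal ordering. By the monotonicity shown in Appendix B, each bound also holds for all smaller $|m_1|$.

| $\lvert m_1\rvert$ [meV] | $\omega$ for $(+,-,+)$ | $\omega$ for $(+,+,-)$ | $\omega$ for $(-,+,+)$ | Lower bound on $\lvert\zeta\rvert$ |
|---|---|---|---|---|
| 5 | 52.8° | 73.3° | 39.9° | 0.32 |
| 10 | 36.9° | 42.7° | 30.2° | 0.23 |
| 30 | 13.0° | 7.0° | 11.7° | 0.054 |

In the limit $m_1\to0$, the first two patterns have $\omega=76.1^\circ$. For the third, Eq. (20) forces $|rw|\to\infty$, so $|t|\to\infty$ and $Z\to0$ by Eq. (24). A fully hierarchical normal spectrum therefore requires

$$
\sin2\theta_{23}\,|\sin\delta|\le0.72 . \tag{26}
$$

Conversely, $\theta_{23}$ and $\delta$ constrain the mass scale. At the central values for normal ordering, Appendix B proves that

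$$
|m_1|<7\ \text{meV}\qquad\text{or}\qquad |m_1|>25\ \text{meV}. \tag{27}
$$

The second option requires $\sum|m_i|>0.107$ eV, and the first gives $\sum|m_i|<0.069$ eV. These numbers will move as the measurement of $\delta$ improves.

The first window is not empty. Appendix C constructs a solution with $m_1\simeq2.45$ meV and $\sum|m_i|\simeq0.062$ eV, at the value of $|t|$ in Eq. (6). It reproduces the quark and lepton data together.

### B. Charged lepton flavor violation decays

As in Ref. [8], we consider the $W$–neutrino loop [12]. Loops with the extra scalars are not included.

Let $\mathcal M_R$ be the heavy $6\times6$ block of Eq. (1) in the real basis, and let $G_\gamma$ be the loop function. At second order in $\Theta$, the amplitude for $\ell_\alpha\to e\gamma$ is proportional to

$$
\left(U_\ell^\dagger DFD^T\right)_{\alpha e},\qquad F=\left[\mathcal M_R^{-2}\,G_\gamma(\mathcal M_R^2/m_W^2)\right]_{NN},
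$$

where $U_\ell$ diagonalizes the charged leptons.

By Eq. (7), $\mathcal M_R$ does not connect the third $N$ and $S$ states to the others, so $F_{31}=0$. For $\alpha=\mu,\tau$ the amplitude is then $a_DF_{21}(U_\ell^\dagger d_+)_\alpha$. Because $d_+\parallel u$, it is proportional to the entry $m_{e\alpha}$ of the light mass matrix in the flavor basis. For any heavy spectrum,

$$
\frac{BR(\tau\to e\gamma)}{BR(\mu\to e\gamma)}=BR(\tau\to e\nu\bar\nu)\left|\frac{m_{e\tau}}{m_{e\mu}}\right|^2
=0.178\left|\frac{s_{23}\,\mathrm{Re}\,u-c_{23}e^{i\delta}\,\mathrm{Im}\,u}{c_{23}\,\mathrm{Re}\,u+s_{23}e^{i\delta}\,\mathrm{Im}\,u}\right|^2. \tag{28}
$$

This extends the value $0.18$ known for exact $\mu$–$\tau$ symmetries [13]. A related formula holds in supersymmetric models with scaling [14]. The solution of Appendix C gives $0.018$.

The absolute rates, in contrast, are free. The rescaling $D\to D/s$, $\mu\to s^2\mu$ preserves $m$ and multiplies each rate by $s^{-4}$, as long as the see-saw expansion holds. Upper limits on CLFV therefore cannot disfavor the inverted ordering, contrary to the conclusion of Ref. [8].

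The rates need not be unobservably small either. For heavy masses well above $m_W$,

$$
BR(\mu\to e\gamma)=\frac{3\alpha_{\rm em}}{8\pi}\left|(\Theta\Theta^\dagger)_{\mu e}\right|^2
$$

in the flavor basis. The point in Appendix C gives $4\times10^{-14}$, close to the MEG II limit of $1.5\times10^{-13}$ [15].

### C. Neutrinoless double beta decay

The heavy states contribute $|p^2|\,a_D^2(\mathcal M_R^{-3})_{11}$ to $m_{ee}$ up to a sign, where $|p^2|\simeq(125\ \text{MeV})^2$. To first order in $\mu$,

$$
(\mathcal M_R^{-3})_{11}=-2\left[Y^{-1}(RR^T)^{-1}\right]_{11}.
$$

We also have $a_D^2(Y^{-1})_{11}=A$ and $a_D(Y^{-1})_{21}d_+=u$. With $M_{\min}$ the smallest singular value of $R$, it follows that

$$
|m_{ee}^{\rm heavy}|\le\frac{2|p^2|}{M_{\min}^2}\left(|A|+\frac{|a_D|}{|d_+|}\,|u|\right). \tag{29}
$$

This is the familiar pseudo-Dirac cancellation [16]. The prefactor is $3\times10^{-8}$ at 1 TeV. Unless the Dirac couplings are extremely hierarchical, the heavy term is negligible and $|m_{ee}|=|A|$. For normal ordering, the first window in Eq. (27) then gives $|m_{ee}|<7$ meV.

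For inverted ordering, assume $\sum|m_i|<0.12$ eV, as in Ref. [8]. Appendix B proves that equal parities of $\nu_1$ and $\nu_2$ require

$$
|v_1/v_2|>3.6\qquad\text{and}\qquad\sin2\theta_{23}\,|\sin\delta|<0.035. \tag{30}
$$

Such a small $|\sin\delta|$ lies outside the $3\sigma$ range $209^\circ\le\delta\le346^\circ$ for this ordering [1]. The two parities must then be opposite, and

$$
|m_{ee}|=\left|c_{13}^2\left(c_{12}^2|m_1|-s_{12}^2|m_2|\right)\pm s_{13}^2|m_3|\right|\in(18.7,\ 20.1)\ \text{meV}. \tag{31}
$$

The equal-parity formula of Ref. [8] gives more than 48 meV instead.

With opposite parities, $m_3\to0$ implies $\omega=86^\circ$ and $|\zeta|>0.83$. The inverted best-fit point of Ref. [8] has $m_3\simeq0$ and $|\zeta|=0.12$, so it is unattainable for every choice of parities.

## IV. Conclusions

We have determined exactly which lepton masses and mixings the $\mathbf S_3\otimes\mathbf Z_2$ inverse see-saw model allows. The charged leptons tie $v_1/v_2$ to $\theta_{23}$ and $\delta$, and the neutrinos tie it to the mass spectrum. Eliminating it gives the sum rule (19), supplemented by the inequality (20). The same value of $v_1/v_2$ can also accommodate the quarks exactly.

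The model cannot produce exact Cobimaximal mixing, and a hierarchical normal spectrum pushes $\delta$ well away from $\pm90^\circ$. For a light inverted spectrum with sizeable CP violation, $|m_{ee}|$ lies at the bottom of its usual band. The two $\ell\to e\gamma$ amplitudes are aligned with the light mass matrix.

These results rest on the assumptions of Ref. [8]: the vacuum alignments, real neutrino couplings and tree-level masses. Radiative corrections and the flavor constraints on the scalar spectrum remain to be studied.

## Appendix A: Heavy neutrino sector

If $Y=R\mu^{-1}R^T$, then Eq. (7) gives $Y_{13}=Y_{23}=0$ and $Y_{22}+Y_{33}=2b_R'^2/M_1$. Also, $\det Y$ has the sign of $-M_1$. This proves that Eq. (8) is necessary.

For sufficiency, write $Y=Y_2\oplus Y_{33}$ and choose $c_R,M_2$ with $Y_{33}=-c_R^2/M_2$. Put $g=(z,1)^T$, where $z=\sqrt2b_R/c_R$. We need

$$
Y_2+Y_{33}\,gg^T=\frac{r_1r_1^T}{M_1},\qquad r_1=(a_R,\sqrt2b_R')^T.
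$$

The left side is nonzero because $Y_2$ has rank two. It has the required form exactly when its determinant vanishes:

$$
Y_{33}Y_{22}z^2-2Y_{33}Y_{12}z+\det Y_2+Y_{33}Y_{11}=0 .
$$

The discriminant is $-4(Y_{22}+Y_{33})\det Y\ge0$, so a real root exists. If $Y_{22}=0$, then $Y_{12}\ne0$ and the equation is linear. The magnitudes of $M_1$ and $M_2$ remain free.

## Appendix B: Dependence on the lightest mass

Write $(a,b,c)=(|m_1|,|m_2|,|m_3|)$ and $s=s_{12}^2$. Take $\beta_{u},\beta_w\in(-90^\circ,90^\circ)$ and define $\Omega=\beta_w-\beta_u$.

**Monotonicity for normal ordering.** As $a$ grows, so do $a/b$, $a/c$ and $b/c$.

- For $(+,-,+)$, both $-G=(c-a)/(a+b)$ and $\varrho G=b(c-a)/[c(a+b)]$ decrease. Thus $\beta_u$ increases, while $\beta_w$ and $\omega=\Omega$ decrease.
- For $(+,+,-)$, both $-G=(a+c)(a+b)/\Delta m_{21}^2$ and $\varrho G$ increase. Thus $\beta_u$ decreases and $\beta_w$ increases. On any interval, $\omega=\min(\Omega,180^\circ-\Omega)$ is smallest at an end point.
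- For $(-,+,+)$, $G=(a+c)/(a+b)$ decreases from $5.81$, $\varrho$ increases, and $\frac12<\varrho G\le1$.

In the last case,

$$
\cot\omega=\frac{(k^2+s^2)/G+\varrho G-s(1+\varrho)}{k(1-\varrho)}.
$$

This increases with $\varrho$, and it decreases with $G$ because $\varrho G^2<k^2=9.44$. Hence $\omega$ decreases with $a$.

For the same pattern, $d(\varrho G)/da$ has the sign of $\Delta m_{31}^2/\Delta m_{21}^2-G/\varrho^2$, which is increasing. So $\varrho G$ takes its maximum on any interval at an end point.

**Proof of Eq. (27).** The central values give $i\zeta=0.8903+0.0400\,i$ and $|Z|=0.4536$. The bounds around Eq. (24) imply

$$
1.584<2|\xi|<2.006,\qquad -6.1^\circ<\chi<8.6^\circ .
$$

We compare this range with Eq. (22), using

$$
F_{1,2}=\frac{2\sin\Omega}{\cos(\beta_u+\beta_w-2\chi)\mp\cos\Omega}.
$$

*Pattern $(+,-,+)$, $a\ge7$ meV.* Here $\beta_u>-41.5^\circ$ and $\beta_w<4.2^\circ$. Then $F_1$ is negative or at least $2\cot(\Omega/2)>4.7$. Also, $F_2<\tan10.3^\circ+\tan50.1^\circ<1.38$.

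*Pattern $(+,+,-)$, $a\ge7$ meV.* Here $\beta_u<-77.88^\circ$ and $\beta_w>42.04^\circ$. Then $F_2$ is negative or at least $2\tan(\Omega/2)>3.4$. Also,

$$
F_1<\tan(47.96^\circ+\chi)+\tan(12.12^\circ-\chi).
$$

This bound is convex in $\chi$ on the allowed interval, and its end-point values are $1.23$ and $1.576$.

*Pattern $(-,+,+)$, $a\le25$ meV.* Here $\beta_u>\beta_w>0$ and $\beta_u>\chi$, so $F_2<0$. A positive $F_1$ requires $\beta_w>\chi$, and then

$$
F_1>\cot(\beta_w+6.1^\circ)-\cot(\beta_u+6.1^\circ).
$$

For $a\le7$ meV we have $\beta_w<12.77^\circ$ and $\beta_u>43.11^\circ$, so $F_1>2.06$. For $7\le a\le25$ meV we have $\beta_w<8.15^\circ$ and $\beta_u>22.46^\circ$, so $F_1>2.09$.

None of these cases meets the required range, which proves Eq. (27).

**Proof of Eq. (30).** For inverted ordering, the bound on the sum gives $c<15.6$ meV and $a/c>3.32$. For the pattern $(+,+,-)$, Eq. (21) yields

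$$
\omega\le|\cot\beta_u|+|\cot\beta_w|\le\frac{k(b-a)}{a}\le\frac{k\,\Delta m_{21}^2}{2a^2}<0.0466 .
$$

Both $u$ and $w$ lie close to the negative imaginary axis, so $N>0$. Equation (20) then demands $r^2\ge A\,abc$.

From Eq. (9), $|w|/|u|\ge|\sin\beta_u|/(bc)$. Using $A>0.97a$ and $a/b>0.985$, the ratio $\sigma=|rw|/|u|$ obeys

$$
\sigma^2\ge\frac{A\,a\sin^2\beta_u}{bc}>3.15 .
$$

Equation (14) gives $|t|\ge(\sigma-1)^2/(2\sigma\sin\omega)>3.6$. Finally, Eq. (24) gives $|Z|\le\epsilon/\sqrt{t^2-1}<0.035$.

## Appendix C: A common solution for quarks and leptons

Take the central values for normal ordering, the parities $(+,-,+)$ and $t=-0.7954$. The point

$$
x+iy=0.89106-0.05074\,i
$$

lies on the ellipse and gives $|\xi|=0.7954$ and $\chi=-0.343^\circ$.

Equation (22) has $F_2=1.601$ at $m_1=2.4$ meV and $F_2=1.581$ at $m_1=2.5$ meV. By continuity, $F_2=2|\xi|=1.591$ at some mass in between. Throughout this interval $N>0$, $r^2>460\ \text{meV}^4$ and $|AP|<180\ \text{meV}^4$, so Eq. (20) holds. An exact solution therefore exists.

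At this solution, $(m_1,m_2,m_3)\simeq(2.45,-8.97,50.20)$ meV and $A\simeq0.13$ meV. The remaining quantities are

$$
u\simeq(-5.195+7.580\,i)\ \text{meV},\qquad w\simeq-(0.2363+0.0341\,i)\ \text{meV}^{-1},\qquad r\simeq22.19\ \text{meV}^2 .
$$

Section II and Appendix A then give the following parameters, with $d_{e}=tb_{e}$ and $d_D=tb_D$.

| Sector | Parameters |
|---|---|
| Charged leptons | $a_e=m_e$, $b_e=0.9125$ GeV, $c_e/b_e=-0.0569+0.4055\,i$ |
| Dirac | $(a_D,b_D,c_D)=(10,\,-52.40,\,33.80)$ GeV |
| Pseudo-Dirac | $(a_R,b_R,b_R',c_R)=(12.447,\,-3.639,\,5.573,\,4.651)$ TeV |
| Majorana | $(M_1,M_2)=(2,\,-0.5)$ keV |

They give $|m_{e\mu}|=8.76$ meV, $|m_{e\tau}|=2.79$ meV and $|(\Theta\Theta^\dagger)_{\mu e}|=6.7\times10^{-6}$. These are the inputs for the rates quoted in Section III.B.
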